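\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\CC{\mathbb{C}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{defn}{Definition}
\newtheorem{notn}[defn]{Notation}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem{remark}[defn]{Remark}
\newtheorem{example}[defn]{Example}

\newenvironment{proof}[1]{
  \trivlist \item[\hskip \labelsep{\it #1}]}{\hfill\mbox{$\square$}
  \endtrivlist}

\title{Putinar's Positivstellensatz for cylinders:\\ the optimal degree bound and the condition at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S \subset (-1,1)^n$ be defined by the generators of an archimedean quadratic module. Escorcielo and Perrucci proved that a polynomial $f(\bar X,Y)$ which is positive on $S\times\R$, and whose leading coefficient in $Y$ has no zero on $S$, has a Putinar representation, and they gave an exponential degree bound. We show that the degree in $Y$ need not exceed that of $f$, and that degree $O(d\sqrt{\kappa}\log^2(2d\kappa))$ in $\bar X$ suffices, independently of the degree in $Y$. Here $d=\deg_{\bar X}f$ and $\kappa$ is a condition number. In the worst case this is optimal in all the parameters simultaneously. We also replace the assumption on the leading coefficient by one which is necessary and sufficient, up to an arbitrarily small additive constant: the existence of a representation in formal Laurent series at $Y=\infty$. An example shows that this constant cannot be omitted.
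\end{abstract}

\section{Introduction}

Putinar's Positivstellensatz (\cite{Put}) gives algebraic certificates of positivity on compact semialgebraic sets. For $g_1,\dots,g_s\in\R[\bar X]=\R[X_1,\dots,X_n]$, let
$$
S=\{\bar x\in\R^n \mid g_1(\bar x)\ge0,\dots,g_s(\bar x)\ge0\}.
$$
The quadratic module $M$ generated by $g_1,\dots,g_s$ consists of the polynomials
\begin{equation}\label{eq:rep}
\sigma_0g_0+\sigma_1g_1+\dots+\sigma_sg_s,
\end{equation}
where $g_0=1$ and each $\sigma_i$ is a sum of squares in $\R[\bar X]$. It is called archimedean if it contains $R-X_1^2-\dots-X_n^2$ for some $R>0$. Putinar proved that in this case $M$ contains all the polynomials which are positive on $S$.

\begin{notn}
We write $M_r$ for the set of polynomials (\ref{eq:rep}) with $\deg(\sigma_ig_i)\le r$ for all $i$, and $M[Y]$ for the set obtained when the $\sigma_i$ are sums of squares in $\R[\bar X,Y]$. We say that $g_1,\dots,g_s$ satisfy {\rm (A)} if $M$ is archimedean and $\emptyset\ne S\subset(-1,1)^n$.
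\end{notn}

The inclusion in the cube can always be achieved by rescaling the variables.

This paper is about the cylinder $S\times\R$. Following Powers (\cite{Pow}), who extended Schm\"udgen's Positivstellensatz to cylinders, a polynomial $f=\sum_{0\le i\le m}f_i(\bar X)Y^i$ is called \emph{fully $m$-ic} on $S$ if $f_m$ has no zero on $S$. Put
$$
\bar f=\sum_{0\le i\le m}f_i(\bar X)Y^iZ^{m-i},\qquad C=\{(y,z)\in\R^2\mid y^2+z^2=1\},\qquad f^\bullet=\min_{S\times C}\bar f .
$$
If $f$ is positive on $S\times\R$ and fully $m$-ic on $S$, then $m$ is even and $f^\bullet>0$. Writing $f=\sum\binom{|\alpha|}{\alpha}a_{\alpha,i}\bar X^\alpha Y^i$ with multinomial coefficients, let $\|f\|_\bullet=\max|a_{\alpha,i}|$. The main result of Escorcielo and Perrucci, \cite[Theorem 7]{EP}, reads as follows.

\begin{theorem}[Escorcielo and Perrucci]\label{thm:EP}
Assume {\rm (A)}. There is $c>0$ such that every $f\in\R[\bar X,Y]$ which is positive on $S\times\R$ and fully $m$-ic on $S$ has a representation in $M[Y]$ with terms of degree at most
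$$
c\,(m+1)2^{m/2}\exp(\lambda^c),\qquad\hbox{where }\ \lambda=\frac{\|f\|_\bullet(m+1)d^2(3n)^d}{f^\bullet},\quad d=\deg_{\bar X}f.
$$
\end{theorem}

The same authors obtained bounds of this type for some cylinders $S\times\R^l$ in \cite{EP2}, and Schm\"udgen and Sch\"otz gave a qualitative version for semirings in \cite[Section 11]{SS}.

Much more is now known in the compact case. The exponential bound of Nie and Schweighofer (\cite{NS}) was made polynomial by Baldi and Mourrain (\cite{BM}); see \cite{BMP} and \cite{HVZ} for better exponents, and \cite{Hua} for matrices. Recently, Blomenhofer et al.\ (\cite{Blo}) and Zhao and Gan (\cite{ZG}) found that the worst-case degree for a normalized polynomial with minimum $\delta$ has order $\delta^{-1/2}\log^2(2/\delta)$, with a constant depending on the polynomial or on its degree. These results do not apply directly to cylinders. Used on $S\times C$, they give a representation of $f$ with a power of $1+Y^2$ as denominator, and with constants which depend on both $d$ and $m$.

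We measure $f$ by the following quantity.

\begin{defn}
For $f\in\R[\bar X,Y]$ positive on $S\times\R$ and fully $m$-ic on $S$, let
$$
\kappa(f)=\frac{\max\{|\bar f(\bar x,y,z)| \mid \bar x\in[-1,1]^n,\ (y,z)\in C\}}{f^\bullet}\ \ge 1 .
$$
\end{defn}

Our first main result is the following.

\begin{theorem}\label{thm:main}
Assume {\rm (A)}. There is $c>0$, depending only on $g_1,\dots,g_s$, with the following property. Let $f\in\R[\bar X,Y]$ be positive on $S\times\R$ and fully $m$-ic on $S$, and let $d\ge\max\{1,\deg_{\bar X}f\}$ and $\kappa\ge\kappa(f)$. Then $f=\sigma_0+\sigma_1g_1+\dots+\sigma_sg_s$ with $\sigma_i\in\sum\R[\bar X,Y]^2$ and
$$
\deg_Y(\sigma_i)\le m,\qquad \deg_{\bar X}(\sigma_ig_i)\le c\,d\sqrt{\kappa}\,\log^2(2d\kappa)\qquad(0\le i\le s).
$$
\end{theorem}

Since $|\bar f|\le\|f\|_\bullet(m+1)(d+1)n^d$ on $[-1,1]^n\times C$, we have $d^2\kappa(f)\le\lambda$. So for $d\ge1$ the bound in Theorem \ref{thm:EP} can be replaced by $m+c\sqrt\lambda\log^2(2\lambda)$. The bound on the degree in $Y$ clearly cannot be lowered. Neither can the other one, except for the value of $c$.

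\begin{theorem}\label{thm:lower}
There are $g_1,\dots,g_s\in\R[X_1,\dots,X_5]$ satisfying {\rm (A)} and $c',\kappa_0>0$ with the following property. For every $d\ge2$, every even $m\ge0$ and every $\kappa\ge\kappa_0$, there is $f$ as in Theorem \ref{thm:main} such that each representation of $f$ in $M[Y]$ has a term of degree at least $c'd\sqrt\kappa\log^2(2d\kappa)$ in $\bar X$.
\end{theorem}

This lower bound comes from the compact case; we deduce it from the one for a linear polynomial in \cite{Blo}. Thus, in the worst case, the unbounded variable costs only a constant factor in the degree in $\bar X$, however large $m$ is.

We turn to the assumption that $f$ is fully $m$-ic. It is not needed on the strip with its natural generator, by a theorem of Marshall (\cite{Mar}; see also \cite{SW}). In general some assumption is needed: it is shown in \cite{EP} that $(1-X^2)Y^2+1\notin M[Y]$ for $g_1=(1-X^2)^3$. A non-negative polynomial does enter $M[Y]$ after adding $\eps(1+Y^2)^k$ with $k$ large (see \cite{KMS}), but this perturbation is unbounded. We determine when a constant perturbation is enough.

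\begin{defn}
Let $\R[\bar X]((Y^{-1}))$ be the ring of formal series $\sum_{-\infty<a\le k}c_a(\bar X)Y^a$ with $k\in\mathbb Z$ and $c_a\in\R[\bar X]$. If $c_k\neq0$, we call $k$ the degree of the series and $c_k$ its leading coefficient. We write $M_\infty$ for the set of series (\ref{eq:rep}) in which the $\sigma_i$ are sums of squares in this ring.
\end{defn}

Every element of $M[Y]$ is non-negative on $S\times\R$ and lies in $M_\infty$. Our second main result is a converse, in the spirit of Scheiderer's local-global principle for compact sets (\cite{Sch}).

\begin{theorem}\label{thm:infty}
Assume {\rm (A)}. If $f\in\R[\bar X,Y]$ is non-negative on $S\times\R$ and lies in $M_\infty$, then $f+\eps\in M[Y]$ for every $\eps>0$.

More precisely, suppose that $f$ is represented in $M_\infty$ with squares of series of degree at most $k$, where $k\ge0$. Then there is $c_f>0$ such that, for $0<\eps\le1$, the polynomial $f+\eps$ has a representation in $M[Y]$ with $\deg_Y(\sigma_i)\le2k$ and $\deg_{\bar X}(\sigma_ig_i)\le c_f\,\eps^{-3}$.
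\end{theorem}

We do not claim that the exponent $3$ is optimal. An immediate consequence of the theorem is the following form of Putinar's Positivstellensatz, which has no hypothesis on $f$.

\begin{corollary}\label{cor:iff}
Assume {\rm (A)}. For every $f\in\R[\bar X,Y]$, the following are equivalent:
\begin{itemize}
\item $f-\eps\in M[Y]$ for some $\eps>0$;
\item $\inf_{S\times\R}f>0$, and $f-\eps\in M_\infty$ for some $\eps>0$.
\end{itemize}
\end{corollary}

\begin{remark}\label{rem:lead}
By the binomial series, every series $1+O(Y^{-1})$ is the square of a unit. Hence $M_\infty$ contains each series $h$ of even degree $2l$ whose leading coefficient $h_{2l}$ is positive on $S$. Indeed, $h_{2l}-\eta\in M$ for a small $\eta>0$, and $h=(h_{2l}-\eta)Y^{2l}+\eta Y^{2l}(1+O(Y^{-1}))$.

Corollary \ref{cor:iff} therefore gives $f\in M[Y]$ whenever $f$ is positive on $S\times\R$ and $f=\sigma+h$, with $\sigma\in M[Y]$ of any degree and $h$ a polynomial as above. The fully $m$-ic case is $\sigma=0$. Similarly, Theorem \ref{thm:infty} removes denominators: if $(1+Y^2)^lf\in M[Y]$ for some $l$, then $f+\eps\in M[Y]$ for all $\eps>0$.
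\end{remark}

The next example shows that one cannot take $\eps=0$ in Theorem \ref{thm:infty}, even if $f\ge1$ on the cylinder. We leave the variables unscaled.

\begin{example}
Choose $R\ge2$ so large that the binary form $B(u,t)=Ru^4-t(u-t)^3-t^4/2$ is non-negative, and hence a sum of squares. This is possible since $B(0,t)=t^4/2$. Take
$$
g_1=X_2^3,\qquad g_2=R^{-2}-(X_1-2)^2-X_2^2-X_3^2,\qquad f=(X_1^2+X_2Y^2)^2+X_3^2Y^4+X_3 .
$$
Then $f\ge X_1^4+X_3\ge1$ on $S\times\R$. With $t=X_1^2Y^{-2}$ and $u=X_2+t$ we have
$$
Y^{-4}f=u^2(1-Ru^2)+B(u,t)+t\,g_1+\Big(X_3+\frac{Y^{-4}}2\Big)^2+Y^{-8}\,\frac{2X_1^8-1}{4},
$$
so $f\in M_\infty$ by Remark \ref{rem:lead}.

Suppose that $f=\sum_j\gamma_jq_j^2$ with $\gamma_j\in\{1,g_1,g_2\}$ and $q_j\in\R[\bar X,Y]$. The $\gamma_j$ are positive on a common open set, so $q_j=a_jY^2+b_jY+c_j$ with $a_j,b_j,c_j\in\R[\bar X]$. Let $I=\{j\mid\gamma_j\ne g_1\}$ and let $x_1$ be close to $2$. Since $f(x_1,0,0,Y)$ is constant, for $j\in I$ both $a_j(X_1,X_2,0)$ and $b_j(X_1,X_2,0)$ are multiples of $X_2$. Write the first one as $X_2a_j'(X_1,X_2)$.

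Now evaluate at $(x_1,-x_1^2/y^2,0,y)$, where $f$ vanishes, and let $y\to\infty$. The terms with $j\notin I$ are $O(y^{-2})$, so we obtain $c_j(X_1,0,0)=X_1^2a_j'(X_1,0)$ for $j\in I$. In particular these $c_j$ vanish at the origin. Then $X_1^4+X_3=\sum_j\gamma_jc_j^2$ has no linear term, which is false. Hence $f\notin M[Y]$.
\end{example}

The proofs in \cite{Pow} and \cite{EP} treat $Y$ as a parameter and use P\'olya's Theorem to build certificates which depend linearly on the polynomial. We keep the first idea, and regard $f$ as a polynomial in $\bar X$ with values in a cone. Theorems \ref{thm:main} and \ref{thm:infty} both follow from the next proposition, in which the constant does not depend on the cone or on its dimension.

\begin{proposition}\label{prop:main}
Assume {\rm (A)}. There is $c>0$, depending only on $g_1,\dots,g_s$, with the following property. Let $\cP$ be a closed convex cone in a finite-dimensional real vector space $V$, let $e\in\cP$ and let $d,\kappa\ge1$. Let $F$ be a polynomial in $\bar X$ of degree at most $d$, with coefficients in $V$, such that
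$$
F(\bar x)-e\in\cP\ \hbox{ for }\bar x\in S,\qquad\quad \kappa e\pm F(\bar x)\in\cP\ \hbox{ for }\bar x\in[-1,1]^n .
$$
Then $F$ is a finite sum $\sum_j\varphi_jv_j$ with $v_j\in\cP$ and $\varphi_j\in M_r$, where $r=c\,d\sqrt\kappa\log^2(2d\kappa)$.
\end{proposition}

In place of P\'olya's Theorem, we construct a partition of unity in $M$ which reproduces affine functions exactly and has small variance (Lemma \ref{lem:part}). For an arbitrary $S$, it plays the role that the Jackson kernel plays for the cube in \cite{LS}. It is obtained by approximating the barycentric coordinates of Warren, Schaefer, Hirani and Desbrun (\cite{War}) for the convex hull of $S$ lifted to a paraboloid. The degree bound from the compact case is needed only for polynomials of degree two.

\section{Proof of the main results}

The letters $c$ and $c'$ denote positive constants, respectively large and small, which may change from line to line. Unless otherwise stated, they depend only on $g_1,\dots,g_s$, and on $\nu$ or $K$ when these occur. We write $|\cdot|$ for the Euclidean norm.

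\begin{notn}
For $0<\delta\le1$, let $\Psi(\delta)=\delta^{-1/2}\log^2(2/\delta)$. For a non-empty compact convex set $K\subset\R^N$, let
$$
h_K(u)=\max_{z\in K}u\cdot z\quad(u\in\R^N),\qquad\quad K_\delta=\{z\in\CC^N\mid\dist(z,K)\le\delta\}.
$$
\end{notn}

We quote two results from recent preprints on the compact case. The first is the upper bound in \cite[Theorem 1.1]{ZG}; see also \cite[Theorem 2.2]{Blo}. The second is \cite[Theorem 2.4]{Blo}, whose proof is given there as a Lean formalization; we use it only for Theorem \ref{thm:lower}.

\begin{theorem}\label{thm:ZG}
Suppose that $S\neq\emptyset$ and $R^2-|\bar X|^2\in M$ with $R>0$, and fix $D\ge1$. There is $c>0$ such that each $p\in\R[\bar X]$ of degree at most $D$, with $|p|\le1$ on $[-4R,4R]^n$ and $p\ge\delta>0$ on $S$, belongs to $M_{c\Psi(\delta)}$.
\end{theorem}

\begin{theorem}\label{thm:Blo}
For the generators $X_1$, $X_2$, $X_1X_2X_3+X_3^5$, $1-X_1^2-X_2^2-X_3^2$ there is $c'>0$ such that, for all small $\delta>0$, $X_3+\delta\in M_r$ implies $r\ge c'\Psi(\delta)$.
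\end{theorem}

We also use some classical facts in one variable. By the Markov--Luk\'acs theorem, a polynomial of degree $r$ which is non-negative on $[a,b]$ equals $\sigma+\sigma'(X-a)+\sigma''(b-X)$, with sums of squares $\sigma,\sigma',\sigma''$ of degree at most $r$. The Green function $G$ of $[0,2R]$ is given by
$$
G\big(2R\sin^2(\zeta/2)\big)=|\im\zeta|\qquad(\zeta\in\CC).
$$
It is subharmonic and H\"older continuous of exponent $1/2$ on $\CC$, it vanishes on $[0,2R]$, and $G(w)\le\log(1+|w|)+c$. The Bernstein--Walsh inequality states that $|p(w)|\le\exp(rG(w))\max_{[0,2R]}|p|$ if $\deg p\le r$.

The first lemma absorbs approximation errors into $M$. Its proof uses the Weyl functional calculus for non-commuting operators (\cite{And}).

\begin{lemma}\label{lem:small}
Suppose that $M$ is archimedean and $S\ne\emptyset$. Let $\nu:\R^n\to\R^N$ be a polynomial map of degree at most $2$, and let $K$ be the convex hull of $\nu(S)$. If $0<\delta\le1$ and $p\in\R[Z_1,\dots,Z_N]$ satisfies $\deg p\le r$ and $|p|\le1$ on $K_\delta$, then
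$$
c\,\delta^{-N-1}\pm p(\nu(\bar X))\in M_{4r+c\Psi(\delta)} .
$$
\end{lemma}

\begin{proof}{Proof:}
Let $K'=K_{\delta/2}\cap\R^N$. Let $\mathcal Q\subset\R[\bar Z]_{\le2r+1}$ be the convex cone generated by the products $q^2\ell$, where $\deg q\le r$ and $\ell$ is affine and non-negative on $K'$. Each such $\ell$ is a non-negative combination of $1$ and $h_K(u)+\delta/2-u\cdot\bar Z$ for some unit vector $u$. By Theorem \ref{thm:ZG} with $D=2$, we get $\ell(\nu)\in M_{c\Psi(\delta)}$. So it is enough to prove that $c\,\delta^{-N-1}\pm p\in\mathcal Q$.

Let $L\ne0$ be a linear functional on $\R[\bar Z]_{\le2r+1}$ which is non-negative on $\mathcal Q$. Let $H$ be the Euclidean space obtained from $\R[\bar Z]_{\le r}$ and the form $\langle q,q'\rangle=L(qq')$ by dividing out the kernel. Since $|L(Z_iq^2)|\le cL(q^2)$, there are symmetric operators $A_1,\dots,A_N$ on $H$ with $\langle A_iq,q'\rangle=L(Z_iqq')$. They satisfy
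$$
A_iq=Z_iq\ \hbox{ if }\deg q<r,\qquad\quad \xi\cdot A\preceq h_{K'}(\xi)\,{\rm Id}\ \hbox{ for }\xi\in\R^N.
$$
If $L(1)=0$, the first property gives $H=0$, and then $L=0$. So $L(1)>0$, and we normalize $L(1)=1$.

Consider the entire function $\Theta(\zeta)=\langle\exp(-{\rm i}\,\zeta\cdot A)1,1\rangle$ on $\CC^N$. The norm of the exponential of a matrix is at most the exponential of the largest eigenvalue of its Hermitian part. Hence $|\Theta(\zeta)|\le\exp h_{K'}(\im\zeta)$. By the Paley--Wiener--Schwartz theorem (\cite[Theorem 7.3.1]{Hor1}), an entire function with this bound is the Fourier--Laplace transform of a distribution $\mu$ supported in $K'$. Comparing Taylor coefficients at $0$, for $j\le r$ we have
$$
\mu\big((\xi\cdot\bar Z)^j\big)=\langle(\xi\cdot A)^j1,1\rangle=L\big((\xi\cdot\bar Z)^j\big).
$$
These powers span $\R[\bar Z]_{\le r}$, so $\mu(p)=L(p)$.

Take a smooth function $\chi$ on $\R^N$, equal to $1$ near $K'$ and supported in $K_{3\delta/4}$, with $|\partial^\alpha\chi|\le c\,\delta^{-|\alpha|}$ for $|\alpha|\le N+1$. By Cauchy's estimates, $\chi p$ satisfies the same bounds. Therefore $|\widehat{\chi p}(\xi)|\le c\,\delta^{-N-1}(1+|\xi|)^{-N-1}$. Since $|\Theta|\le1$ on $\R^N$, Fourier inversion gives
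$$
|L(p)|=|\mu(\chi p)|<c\,\delta^{-N-1}.
$$
Thus every non-zero functional which is non-negative on $\mathcal Q$ is positive at $c\,\delta^{-N-1}\pm p$. By separation in finite dimension, these two polynomials lie in $\mathcal Q$.
\end{proof}

The second lemma is a version of the Bernstein--Walsh--Siciak approximation theorem with uniform constants. We prove it by the usual $\bar\partial$ method.

\begin{lemma}\label{lem:approx}
Let $K\subset\R^N$ be a non-empty compact convex set in the ball of radius $R\ge1$ centered at $0$, and let $0<\delta\le1$. Put $\ell_u(z)=h_K(u)+\delta|u|-u\cdot z$. Let $\Omega$ be the open set of all $z\in\CC^N$ such that
$$
\re\ell_u(z)>\delta/2,\qquad|\arg\ell_u(z)|<1/N,\qquad|\ell_u(z)|<4R
$$
for every unit vector $u\in\R^N$. Then $K_{c'\delta}\subset\Omega$. Moreover, let $\psi$ be holomorphic on $\Omega$, commuting with complex conjugation, and with $|\psi|\le1$. Then for each $r\in\N$ there is $q\in\R[\bar Z]$ of degree at most $r$ such that
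$$
|\psi-q|\le c\,\delta^{-N-1}\exp(-c'r\sqrt\delta)\quad\hbox{on }K_{c'\delta}.
$$
\end{lemma}

\begin{proof}{Proof:}
Let $\Gamma(z)=\max_{|u|=1}G(h_K(u)-u\cdot z)$, where $G$ is the Green function of $[0,2R]$. This function is plurisubharmonic and H\"older continuous of exponent $1/2$. It vanishes on $K$ and is at most $\log(1+|z|)+c$. Put $\tau=\sqrt{\delta/R}/(6N)$.

If $G(w)\le3\tau$, the formula for $G$ shows that $|w|<3R$ and that $w=(a+{\rm i}b)^2$ with $a,b$ real and $|b|\le\sqrt\delta/(2N)$. Then
$$
\re(w+\delta)\ge a^2+\frac{3\delta}4,\qquad|\im(w+\delta)|\le\frac{a^2+\delta}{2N}<\frac{\re(w+\delta)}N .
$$
Hence $\{\Gamma\le3\tau\}\subset\Omega$. Note that $\Omega$ is bounded independently of $\delta$. By H\"older continuity, $K_{2c'\delta}\subset\{\Gamma\le\tau\}$, and there is a smooth function $\chi$ supported in $\{\Gamma\le3\tau\}$, equal to $1$ on $\{\Gamma\le2\tau\}$, with $|\nabla\chi|\le c/\delta$.

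H\"ormander's theorem (\cite[Theorem 4.4.2]{Hor2}) states that, if $\phi$ is plurisubharmonic on $\CC^N$ and $\omega$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\omega|^2\exp(-\phi)<\infty$, then $\bar\partial v=\omega$ has a solution with $\int|v|^2\exp(-\phi)(1+|z|^2)^{-2}\le\int|\omega|^2\exp(-\phi)$. For $\phi=2r\Gamma$ and $\omega=\psi\,\bar\partial\chi$ this gives
$$
\int_{\CC^N}|v|^2\exp(-2r\Gamma)(1+|z|^2)^{-2}\le c\,\delta^{-2}\exp(-4r\tau).
$$
The function $q=\chi\psi-v$ is entire and $\int|q|^2(1+|z|^2)^{-r-2}<\infty$, so it is a polynomial of degree at most $r$. Near $K_{2c'\delta}$ the function $v=\psi-q$ is holomorphic, and the integral of $|v|^2$ over $K_{2c'\delta}$ is at most $c\,\delta^{-2}\exp(-2r\tau)$. The mean value inequality on balls of radius $c'\delta$ gives the stated estimate. By the symmetry of $\psi$, the estimate persists when the coefficients of $q$ are replaced by their real parts.
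\end{proof}

We can now construct the partition of unity.

\begin{lemma}\label{lem:part}
Assume {\rm (A)} and let $0<\delta\le1$. There are finitely many $\phi_j\in M_{c\Psi(\delta)}$ and points $a_j\in\R^n$ with $\dist(a_j,S)\le c\,\delta$ such that
$$
\sum_j\phi_j=1,\qquad\sum_j\phi_j\,a_j=\bar X,\qquad c\,\delta-\sum_j\phi_j\,|a_j-\bar X|^2\in M_{c\Psi(\delta)} .
$$
\end{lemma}

\begin{proof}{Proof:}
Let $N=n+1$ and $\nu(\bar x)=(\bar x,|\bar x|^2)$, and let $K$ be the convex hull of $\nu(S)$. We use the notation of Lemma \ref{lem:approx}.

The function $h_K$ is Lipschitz, so it is differentiable almost everywhere. If it is differentiable at $u$, then $\nabla h_K(u)=\nu(\bar x)$ for any $\bar x\in S$ which maximizes $u\cdot\nu(\bar x)$. So $b(u)=\nabla h_K(u)+\delta u/|u|$ is within distance $\delta$ of $\nu(S)$. For $z\in\Omega$, the function $u\mapsto\exp(-\ell_u(z))$ is Lipschitz and decays exponentially together with its gradient. The integral of this gradient over $\R^N$ is therefore zero. In polar coordinates this says that
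$$
\int(b(u)-z)\,\ell_u(z)^{-N}du=0,
$$
where, from now on, $du$ is the uniform probability measure on the unit sphere.

Let $W(z)=\int\ell_u(z)^{-N}du$. On $\Omega$ we have $|\arg\ell_u^{-N}|<1$, so $\re W\ge\frac12(4R)^{-N}$. With principal branches, the functions $\psi_u=\ell_u^{-N/2}W^{-1/2}$ are holomorphic on $\Omega$, commute with conjugation and are bounded by $c\,\delta^{-N/2}$. Fixing $b_*\in\nu(S)$, we have
\begin{equation}\label{eq:bary}
\int\psi_u(z)^2\,du=1,\qquad\int\psi_u(z)^2\,(b(u)-b_*)\,du=z-b_* .
\end{equation}

Let $0<\gamma<1$. Cut the sphere into finitely many measurable pieces on which $u$ and $b(u)$ vary very little. This replaces the integrals in (\ref{eq:bary}) by finite convex combinations, with error at most $\gamma/2$ on $K_{c'\delta}$. Then approximate each $\psi_u$ which occurs by means of Lemma \ref{lem:approx}, and include the weights in the squares. We obtain polynomials $q_j\in\R[\bar Z]$ of degree at most $c\,\delta^{-1/2}\log(2/(\gamma\delta))$, and points $b_j$ within distance $\delta$ of $\nu(S)$, such that
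$$
\sum_jq_j^2=1+E_0,\qquad\sum_jq_j^2\,(b_j-b_*)=\bar Z-b_*+(E_1,\dots,E_N)
$$
with $|E_i|\le\gamma$ on $K_{c'\delta}$. Take for $\gamma$ a small constant multiple of $\delta^{N+3}$. Then Lemma \ref{lem:small} gives $\delta^2\pm E_i(\nu)\in M_{c\Psi(\delta)}$ for $0\le i\le N$.

Next we cancel the errors. Give the point $b_j$ the weight $p_j=q_j(\nu)^2$. Add to the family the point $b_*$ with weight $\delta^2-E_0(\nu)$. For $1\le i\le N$, add also the two points $b_*\pm\delta\,{\bf e}_i$ with weights $(\delta^2\mp E_i(\nu))/(2\delta)$, where ${\bf e}_i$ is the $i$-th standard basis vector. All the weights $p_j$ of the enlarged family lie in $M_{c\Psi(\delta)}$, and
$$
\sum_jp_j=\theta:=1+N\delta+\delta^2,\qquad\sum_jp_j\,(b_j-b_*)=\nu(\bar X)-b_* .
$$
Put $\phi_j=p_j/\theta$ and $(a_j,\beta_j)=b_*+\theta(b_j-b_*)\in\R^n\times\R$. Then $\sum\phi_j=1$, $\sum\phi_ja_j=\bar X$ and $\sum\phi_j\beta_j=|\bar X|^2$. Each $(a_j,\beta_j)$ is within distance $c\,\delta$ of $\nu(S)$, so $\dist(a_j,S)\le c\,\delta$ and $|a_j|^2-\beta_j\le c\,\delta$. Finally,
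$$
c\,\delta-\sum_j\phi_j|a_j-\bar X|^2=\sum_j\big(c\,\delta-|a_j|^2+\beta_j\big)\phi_j\in M_{c\Psi(\delta)} .
$$
\end{proof}

The last lemma writes the de la Vall\'ee Poussin kernel as a signed sum of squares. It will control the remainder in Taylor's formula.

\begin{lemma}\label{lem:kernel}
Assume {\rm (A)}, and fix $0<\rho_0<\rho<1$ with $S\subset(-\rho_0,\rho_0)^n$. For each $d\in\N$ there are finitely many $q_i\in\R[\bar X]$ of degree at most $cd$, signs $s_i=\pm1$ and points $t_i\in[-\rho,\rho]^n$ such that
$$
c-\sum_iq_i^2\in M_{cd}\qquad\hbox{and}\qquad p=\sum_is_i\,q_i^2\,p(t_i)\ \hbox{ whenever }\deg p\le d .
$$
\end{lemma}

\begin{proof}{Proof:}
We begin with one variable and the interval $[-1,1]$. Let $D_k(\theta)=\sum_{|j|\le k}\exp({\rm i}j\theta)$ and $\theta_l=2\pi l/(4d+1)$. The Fourier coefficients of $D_dD_{2d}$ of order at most $d$ equal $2d+1$. Also, the average over $\theta_0,\dots,\theta_{4d}$ of a trigonometric polynomial of degree at most $4d$ is its mean value. So for $\deg p\le d$,
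$$
p(\cos\theta)=\frac1{(2d+1)(4d+1)}\sum_{0\le l\le4d}(D_dD_{2d})(\theta-\theta_l)\,p(\cos\theta_l).
$$
Since $4D_dD_{2d}=(D_{2d}+D_d)^2-(D_{2d}-D_d)^2$, this has the form $\sum_i\pm\beta_i(\theta)^2p(t_i)$. Here the $\beta_i$ are real trigonometric polynomials of degree at most $2d$, and $\sum\beta_i^2=(3d+1)/(2d+1)\le3/2$.

Write $\beta_i=a_i(\cos\theta)+b_i(\cos\theta)\sin\theta$. Averaging over $\pm\theta$ and putting $X=\cos\theta$ replaces $\beta_i^2$ by $a_i^2+b_i^2-(Xb_i)^2$. This gives an identity of the required form, in which the sum of all the squares is
$$
\tau_1=\sum_i\big(a_i^2+(1+X^2)b_i^2\big)\le\frac3{1-X^2}\quad\hbox{on }(-1,1).
$$

Apply this identity in each of the variables $X_k/\rho$. Then $\sum q_i^2=\prod_k\tau_1(X_k/\rho)$. Let $c_0=3/(1-\rho_0^2/\rho^2)$. We have $\rho_0\pm X_k\in M$ by Putinar's theorem, so $c_0-\tau_1(X_k/\rho)\in M_{cd}$ by the Markov--Luk\'acs theorem. Therefore
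$$
c_0^n-\sum_iq_i^2=\sum_{1\le k\le n}c_0^{n-k}\big(c_0-\tau_1(X_k/\rho)\big)\prod_{l<k}\tau_1(X_l/\rho)\in M_{cd} .
$$
\end{proof}

We now prove Proposition \ref{prop:main}.

\begin{proof}{Proof of Proposition \ref{prop:main}:}
We may suppose that $d$ is an integer. For $v\in V$, write $\|v\|\le t$ if $te\pm v\in\cP$. Since $\cP$ is closed, this means that $|L(v)|\le tL(e)$ for every linear functional $L$ which is non-negative on $\cP$. Take $\rho,q_i,s_i,t_i$ from Lemma \ref{lem:kernel}, and put $\tau=\sum q_i^2$. Bernstein's inequality, applied to each $L\circ F$, gives
$$
\|\partial_kF\|\le c\,d\kappa,\qquad\|\partial_k\partial_lF\|\le H:=c\,d^2\kappa\qquad\hbox{on }[-\rho,\rho]^n .
$$
Take $\phi_j,a_j$ from Lemma \ref{lem:part} with $\delta=c'/(d^2\kappa)$. If $c'$ is small, then $a_j\in[-\rho,\rho]^n$ and $\|F(a_j)-F(\bar x)\|\le1/2$ for some $\bar x\in S$. Hence $F(a_j)-e/2\in\cP$.

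Put $\xi_j=(\xi_{j1},\dots,\xi_{jn})=a_j-\bar X$. Taylor's formula reads
$$
F(a_j)=F+\sum_k\xi_{jk}\,\partial_kF+\sum_{k,l}\xi_{jk}\xi_{jl}R_{jkl},\qquad R_{jkl}=\int_0^1(1-t)\,\partial_k\partial_lF(\bar X+t\xi_j)\,dt .
$$
Multiply by $\phi_j$ and add. The first order terms cancel because $\sum\phi_j\xi_j=0$. With $\omega=\sum\phi_j|\xi_j|^2$, the result can be written as
\begin{equation}\label{eq:dec}
\begin{split}
F={}&\sum_j\phi_j\Big(F(a_j)-\frac e2\Big)+\Big(\frac12-nH\tau\omega\Big)e\\
&+\sum_{j,k,l}\phi_j\Big(\frac{\xi_{jk}^2+\xi_{jl}^2}2\,H\tau e-\xi_{jk}\xi_{jl}R_{jkl}\Big).
\end{split}
\end{equation}
The first sum has the required form.

For the second term, Lemmas \ref{lem:part} and \ref{lem:kernel} give constants $c_1,c_2$ with $c_1\delta-\omega\in M_{c\Psi(\delta)}$ and $c_2-\tau\in M_{cd}$. We have
$$
\frac12-nH\tau\omega=\Big(\frac12-nHc_1c_2\delta\Big)+nHc_1\delta\,(c_2-\tau)+nH\tau\,(c_1\delta-\omega).
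$$
The first parenthesis is a non-negative constant if $c'$ is small, and $\tau$ is a sum of squares. So this polynomial lies in $M_{c\Psi(\delta)+cd}$.

In the last sum of (\ref{eq:dec}), the factor which multiplies $\phi_j$ equals
$$
\frac{(\xi_{jk}+\xi_{jl})^2}4\,(H\tau e-R_{jkl})+\frac{(\xi_{jk}-\xi_{jl})^2}4\,(H\tau e+R_{jkl}).
$$
The polynomial $R_{jkl}$ has degree at most $d$, and $\|R_{jkl}\|\le H$ on $[-\rho,\rho]^n$. By Lemma \ref{lem:kernel},
$$
H\tau e\pm R_{jkl}=\sum_iq_i^2\,\big(He\pm s_iR_{jkl}(t_i)\big),
$$
and the vectors in parentheses lie in $\cP$.

So (\ref{eq:dec}) expresses $F$ as a combination of vectors of $\cP$ with coefficients in $M_{c\Psi(\delta)+cd}$. To finish, note that $\Psi(\delta)+d\le c\,d\sqrt\kappa\log^2(2d\kappa)$.
\end{proof}

\begin{proof}{Proof of Theorem \ref{thm:main}:}
Let $V=\R[Y]_{\le m}$, and let $\cP$ be the cone of non-negative polynomials in $V$. Each of them is a sum of squares of polynomials of degree at most $m/2$. Let $e=(1+Y^2)^{m/2}$. For $y\in\R$, the quotient $f(\bar x,y)/e(y)$ is a value of $\bar f(\bar x,\cdot,\cdot)$ on $C$. Hence $F=f/f^\bullet$ satisfies the hypotheses of Proposition \ref{prop:main}, and the theorem follows.
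\end{proof}

The two remaining proofs use the following polynomials.

\begin{remark}\label{rem:cheb}
For odd $D\in\N$, the function $\omega_D(t)=\sin(D\arcsin t)/(Dt)$ is an even polynomial of degree $D-1$, with roots $\pm\sin(j\pi/D)$ for $1\le j<D/2$. It satisfies $\omega_D(0)=1$ and $|\omega_D(t)|\le\min\{1,1/(D|t|)\}$ on $[-1,1]$.
\end{remark}

To prove Theorem \ref{thm:infty}, we turn the coefficients of the formal representation into new variables and penalize their distance from the true values. The growth in $Y$ of the resulting polynomial no longer depends on $\bar x$, so Proposition \ref{prop:main} applies to it.

\begin{proof}{Proof of Theorem \ref{thm:infty}:}
In this proof the constants may depend on $f$ and on its representation in $M_\infty$, but not on $\eps$. It is enough to consider small $\eps$. We may suppose that $|g_i|\le1$ on $[-1,1]^n$. Write
$$
f=\sum_j\gamma_j\Big(\sum_{a\le k}c_{ja}Y^a\Big)^2,\qquad\gamma_j\in\{g_0,\dots,g_s\},\quad c_{ja}\in\R[\bar X],
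$$
with finitely many indices $j$. Let $L=41k+40$, and put
$$
P_j=\sum_{0\le a\le k}c_{ja}Y^a,\qquad R_j=\sum_{-L\le a<0}c_{ja}Y^a .
$$
For a Laurent polynomial in $Y$, let $[\,\cdot\,]_+$ and $[\,\cdot\,]_-$ be its parts with non-negative and with negative exponents. All the exponents in $\sum\gamma_j(P_j+R_j)^2-f$ are less than $k-L$. Hence
\begin{equation}\label{eq:plus}
f=\sum_j\gamma_j\big(P_j^2+2[R_jP_j]_+\big),
\end{equation}
and all the exponents in $B=\sum_j\gamma_j(R_j^2+2[R_jP_j]_-)$ are less than $k-L$.

Let $y_0=\eps^{-1/(20k+20)}$, and let $D$ be the least odd integer with $D\ge\eps^{-5/4}$. Then
\begin{equation}\label{eq:par}
y_0^{4k}/D\le\eps^{21/20},\qquad\quad|B(\bar x,y)|\le c\,\eps^2\ \hbox{ for }\bar x\in S,\ |y|\ge y_0 .
\end{equation}
Define the polynomials $\chi(t)=(1-Dt)\,\omega_D(t)^2$ and $\vartheta(t)=(1-\chi(t)^2)/t$, which have degree at most $4D$. By Remark \ref{rem:cheb}, considering separately $Dt\le1$ and $Dt\ge1$, we have $\chi^2\le1/(1+Dt)$ on $[0,1]$. So
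\begin{equation}\label{eq:chi}
t\chi(t)^2\le\frac1D,\qquad0\le t\,\vartheta(t)\le1,\qquad\vartheta(t)\ge\frac1{t+1/D}\qquad\hbox{on }[0,1].
\end{equation}
Moreover $|\chi|\le2$ on $[-1,1]$, so Bernstein's inequality gives $|\vartheta|\le cD$ on $[-1,1]$.

Introduce new variables $T$ and $U=(U_{ja})$, with $0\le a\le k$. Put
$$
w_j=\sum_aU_{ja}Y^a,\qquad\Delta_{ja}=U_{ja}-T\gamma_jc_{ja},\qquad\Delta_j=\sum_a\Delta_{ja}Y^a=w_j-T\gamma_jP_j ,
$$
and $|\Delta|^2=\sum_{j,a}\Delta_{ja}^2$. Define
$$
\Phi=\sum_j\Big(\vartheta(\gamma_j)\,w_j^2+2T\,[R_jw_j]_+\Big)+\eps T^2+D|\Delta|^2,\qquad e=T^2+|U|^2+\sum_jw_j^2 .
$$
By (\ref{eq:plus}), the substitution $T=1$, $U_{ja}=\gamma_jc_{ja}$ turns $\Phi$ into
\begin{equation}\label{eq:subst}
f+\eps-\sum_j\gamma_j\,\chi(\gamma_j)^2P_j^2 .
\end{equation}
Note that $e$ does not involve $\bar X$. We claim that, for all real values of $T$, $U$ and $Y$,
\begin{equation}\label{eq:claim}
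|\Phi|\le cD\,e\ \hbox{ if }\bar x\in[-1,1]^n,\qquad\quad\Phi\ge\frac{c'}D\,e\ \hbox{ if }\bar x\in S .
\end{equation}
For the upper bound it suffices to check that $|[R_jw_j]_+|\le c(|U|+|w_j|)$. This is clear for $|Y|\le1$, and for $|Y|\ge1$ it follows from $[R_jw_j]_+=R_jw_j-[R_jw_j]_-$. For the lower bound, let $\bar x\in S$ and consider two cases.

Suppose that $|Y|\le y_0$. Substitute $w_j=T\gamma_jP_j+\Delta_j$ in $\Phi$ and discard the non-negative terms $\vartheta(\gamma_j)\Delta_j^2$. The coefficient of $T^2$ is (\ref{eq:subst}). Using $f\ge0$, (\ref{eq:chi}) and then (\ref{eq:par}), for small $\eps$ we obtain
$$
\Phi\ge\Big(\eps-\frac{c\,y_0^{2k}}D\Big)T^2-c\,y_0^{2k}\,|T|\,|\Delta|+D|\Delta|^2\ge\frac\eps2\big(T^2+|\Delta|^2\big).
$$
In this range $e\le c\,y_0^{2k}(T^2+|\Delta|^2)$, and $\eps y_0^{-2k}\ge1/D$. The lower bound follows.

Suppose now that $|Y|\ge y_0$. By the definition of $B$,
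$$
\Phi=\sum_j\Big(\vartheta(\gamma_j)w_j^2+2TR_jw_j+\gamma_jT^2R_j^2\Big)+(\eps-B)T^2-2T\sum_j[R_j\Delta_j]_-+D|\Delta|^2 .
$$
By (\ref{eq:chi}), $\vartheta(\gamma_j)\ge(\gamma_j+2/D)^{-1}+1/(6D)$. Completing the square, the $j$-th term of the first sum is at least $w_j^2/(6D)-2T^2R_j^2/D$. In this range $|R_j|\le c$ and $|[R_j\Delta_j]_-|\le c|\Delta|$. So, by (\ref{eq:par}), for small $\eps$ we have
$$
\Phi\ge\frac1{6D}\sum_jw_j^2+\frac\eps2\big(T^2+|\Delta|^2\big)\ge\frac{c'}D\,e .
$$
This proves (\ref{eq:claim}).

Let $V$ be the space of quadratic forms in $(T,U)$ with coefficients in $\R[Y]_{\le2k}$, and let $\cP$ be the cone of those which are non-negative for all real $T,U,Y$. Each element of $\cP$ is a sum of squares of linear forms in $(T,U)$ with coefficients in $\R[Y]_{\le k}$ (see \cite[Section 7]{CLR}). By (\ref{eq:claim}), Proposition \ref{prop:main} applies to $F=D\Phi/c'$ with $d\le cD$ and $\kappa\le cD^2$. We obtain $\Phi=\sum\varphi_iv_i$ with $v_i\in\cP$ and $\varphi_i\in M_r$, where
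$$
r\le cD^2\log^2(2D)\le c\,\eps^{-3}.
$$
The substitution $T=1$, $U_{ja}=\gamma_jc_{ja}$ now gives a representation of (\ref{eq:subst}) in $M[Y]$. Adding $\sum\gamma_j\chi(\gamma_j)^2P_j^2$, we obtain one of $f+\eps$ with the stated degrees.
\end{proof}

It remains to prove that Theorem \ref{thm:main} is optimal.

\begin{proof}{Proof of Theorem \ref{thm:lower}:}
In this proof $M$ and $S$ refer to the generators in Theorem \ref{thm:Blo}. Thus $S$ is the intersection of the unit ball of $\R^3$ with the non-negative orthant, which is a convex body. Add two variables $X_4,X_5$ and the generators $1-X_5^2$ and $\pm(X_4^2-X_5^2-X_3)$. This gives an archimedean quadratic module $M'$ and a set $S'\subset(-2,2)^5$. After rescaling by $2$ condition (A) holds, so we work with the cube $[-2,2]^5$.

Let $\eps=5/\kappa$, and let $D$ be the largest odd integer with $4D-2\le d$, so that $D\ge d/10$. Define the polynomial $Q$ by $Q(t^2)=\omega_D(t/2)^2$, and put
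$$
p=\eps+D^2(X_4^2-X_5^2)\,Q(X_4^2)\,Q(X_5^2),\qquad f=(1+Y^2)^{m/2}\,p .
$$
By Remark \ref{rem:cheb}, $\deg p\le d$, $|p|\le5$ on the cube and $p\ge\eps$ on $S'$. Hence $\kappa(f)\le\kappa$. Suppose that $f$ has a representation with terms of degree at most $r$ in $\bar X$. Putting $Y=0$ gives $p\in M'_r$.

Now put $X_5=1/D$, take the even part in $X_4$, and replace $X_4^2$ by $b=X_3+D^{-2}$. We obtain
\begin{equation}\label{eq:low}
\eps+\theta D^2X_3\,Q(b)=\mu_0+b\,\mu_1\qquad\hbox{with }\mu_0,\mu_1\in M_r,
\end{equation}
where $\theta=Q(D^{-2})=4\sin^2(D\arcsin\frac1{2D})\in[\frac12,1]$. In particular $0\le\mu_1\le5D^2$ on $S$.

We replace the factor $b$ by a square. Since $S$ is a convex body, each of its points is a vertex of a parallelepiped contained in $S$ with volume at least $c'$. The Bernstein--Walsh inequality in the three edge directions gives $|\mu_1|\le5D^2\exp(cr\sqrt\delta)$ on $S_\delta$. Take $\delta=c'D^{-2}$. Apply Lemma \ref{lem:approx} to the interval $[0,1]$, the parameter $D^{-2}$ and the function $\frac12\sqrt{z+D^{-2}}$. For each $l$ it gives $\beta\in\R[X_3]$ of degree at most $l$ with
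$$
|b-\beta^2|\le cD^8\exp(-c'l/D)\quad\hbox{on }S_\delta .
$$
Choose $l=\lceil c(r+D\log(2D/\eps))\rceil$ with $c$ large. Lemma \ref{lem:small}, with $\nu$ the identity, then gives
$$
\eps+(b-\beta^2)\mu_1\in M_{r'},\qquad r'=c\,\big(r+D\log^2(2D/\eps)\big).
$$
Together with (\ref{eq:low}), this shows that $2\eps+\theta D^2X_3Q(b)\in M_{r'}$.

Next we remove $Q$. If $D\ge3$, all the roots of $Q$ are real and at least $16/D^2$. So $Q$ decreases on $[0,16/D^2]$, while $Q\le1/4<\theta$ on $[16/D^2,4]$. If $D=1$, then $Q=1$. In both cases the polynomial
$$
X_3\,(\theta-Q(b))=(b-D^{-2})\big(Q(D^{-2})-Q(b)\big)
$$
is non-negative for $0\le b\le4$. By Theorem \ref{thm:ZG}, $b$ and $4-b$ lie in $M_{c\Psi(D^{-2})}$. By the Markov--Luk\'acs theorem, the polynomial above then lies in $M_{r'}$, after enlarging the constant in $r'$. Adding $\theta D^2$ times it, we get $2\eps+\theta^2D^2X_3\in M_{r'}$, and hence $X_3+8\eps/D^2\in M_{r'}$.

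For small $\eps$, Theorem \ref{thm:Blo} now gives
$$
c'D\,\eps^{-1/2}\log^2(2D/\eps)\le r+D\log^2(2D/\eps).
$$
If $\kappa_0$ is large, the last term is at most half of the left hand side. We conclude that $r\ge c'd\sqrt\kappa\log^2(2d\kappa)$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:main} works for any space $V$ of polynomials in the unbounded variables whose non-negative elements are sums of squares. This includes the three cases of \cite{EP2}: quartics in two variables, quadratics in any number of variables, and polynomials of degree $m$ in a variable $Y_1$ and of degree two in further variables $\bar Y_2$. Take, respectively,
$$
e=(1+|\bar Y|^2)^2,\qquad e=1+|\bar Y|^2,\qquad e=(1+Y_1^2)^{m/2}(1+|\bar Y_2|^2).
$$
Let $\kappa$ be the supremum of $|f|/e$ for $\bar x\in[-1,1]^n$, divided by the infimum of $f/e$ for $\bar x\in S$. Then the exponential bounds of \cite{EP2} can be replaced by degree $c\,d\sqrt\kappa\log^2(2d\kappa)$ in $\bar X$, with no increase of degree in the other variables. The constant $c$ depends neither on $m$ nor on the number of unbounded variables.
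\end{remark}

\end{document}
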